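# Pseudohomology is truncated bordism

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kahn proved that bordism of pseudocycles equals integral homology for smooth pairs with a finite handle decomposition. Zinger and Cattalani–Zinger later treated all smooth manifolds. We compute the bordism groups of pseudocycles for every stable tangential structure $B$ and every codimension $c\ge2$ of the limit set, with no regularity assumption on that set. The answer is the locally finite homology theory of the Postnikov truncation $\tau_{\le c-2}MB$. We characterize the Euclidean neighbourhood retracts for which this holds. When limit sets are measured by covering dimension, the classical oriented theorem holds for all such retracts of dimension at most five and fails in dimension six.

## 1. Introduction

### 1.1 Definitions

Target spaces are locally compact, separable and metrizable. A *polyhedron* is a finite-dimensional, locally finite simplicial complex. An *ENR* is a Euclidean neighbourhood retract.

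The *limit set* $L(f)$ of a map $f:V\to X$ consists of the limits of sequences $f(v_n)$, where $(v_n)$ has no convergent subsequence in $V$.

A *dimension function* on $X$ assigns to each $\sigma$-compact $S\subset X$ a value $d(S)\in\mathbb N\cup\{\pm\infty\}$ such that
$$d(\emptyset)=-\infty,\qquad d\Big(\bigcup_{i=1}^\infty S_i\Big)=\sup_i d(S_i),\qquad d(S)\ge\dim S,$$
where $\dim$ is covering dimension. By the countable sum theorem and Szpilrajn's inequality [HW], the following are examples:

- covering dimension itself, which gives the weakest condition on limit sets;
- for a given metric, the least $m$ for which the Hausdorff measure $\mathcal H^{m+1}(S)$ vanishes;
- on a smooth manifold, the *smooth dimension* $\operatorname{sd}(S)$, the least $m$ such that $S$ lies in a smooth image of an $m$-manifold.

In a *pair* $(X,A)$ the subset $A$ is closed. Limit sets of maps into $A$ may be measured by $d$ or by any larger dimension function on $A$, such as the intrinsic smooth dimension of a submanifold.

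Fix a fibration $B\to BO$, with Thom spectrum $MB$, and an integer $c\ge2$. Domains are smooth, possibly noncompact manifolds with a $B$-structure on the stable normal bundle. Maps are continuous unless stated otherwise. A map $f$ from an $m$-manifold is *thin* if
$$d(L(f))\le m-c.$$

A *$k$-pseudocycle* in $(X,A)$ is a map $f:(V^k,\partial V)\to(X,A)$ such that $f$ and $f|_{\partial V}$ are thin. A *null-bordism* of $f$ is an extension $g:W^{k+1}\to X$, where $\partial W=V\cup_{\partial V}V'$, the *side* $V'$ maps into $A$, and $g$ and $g|_{V'}$ are thin. As usual, $W$ has a corner along $\partial V$.

We write $\Psi_k^{B,c}(X,A)$ for the bordism group. The *classical case* is $B=BSO$, $c=2$, $d=\operatorname{sd}$, with smooth maps.

### 1.2 Previous results

In the classical case the following is known.

- Schwarz [S] showed that pseudocycles in a compact manifold define integral homology classes, and that every class arises.
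- Kahn [K] proved the Eilenberg–Steenrod axioms. He constructed $\psi:H_*(X,A)\to\Psi_*(X,A)$ and proved that it is an isomorphism for smooth pairs with a finite handle decomposition. He showed that it need not be one for noncompact manifolds.
- Zinger [Z] proved that pseudocycles with precompact image give $H_*(X;\mathbb Z)$ for every smooth manifold $X$.
- Cattalani and Zinger [CZ] proved that without precompactness one obtains Borel–Moore homology. This is the strongest previous form of the theorem that I know.

Ionel and Parker [IP] introduced pseudocycles in metric spaces using covering dimension, allowing topological manifolds as domains. They assigned a Steenrod homology class to each.

For compact *stratifolds*, Tene [T] showed that restricting the codimension of the singular strata gives the Postnikov tower of $B$-bordism; see also [Kr]. A pseudocycle has no such structure near its limit set. Almgren, Browder, Caldini and De Lellis [ABCD] showed that integral cycles can be approximated by cycles that are smooth outside codimension five, and that five is optimal.

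### 1.3 New results

For a spectrum $E$, let $E^{lf}_*$ denote locally finite $E$-homology (§2.2). For the Eilenberg–Mac Lane spectrum $HG$ we write $H_*^{lf}(-;G)$; this is Borel–Moore homology.

Call an open subset of $X$ *tame* if it has a triangulation in which every linear $j$-simplex has $d\le j$. Call $X$ *locally polyhedral* if it is finite-dimensional and covered by tame open sets. Such a space is an ENR.

Smooth manifolds with corners are locally polyhedral for all three dimension functions above, using a Riemannian metric for the second. For $d=\dim$, so are all polyhedra and all topological manifolds, triangulable or not.

**Theorem A.** *Let $X$ and $A$ be locally polyhedral. For all $B$, all $c\ge2$ and all $k$, there is an isomorphism*
$$\Phi:\Psi_k^{B,c}(X,A)\xrightarrow{\ \cong\ }(\tau_{\le c-2}MB)^{lf}_k(X\setminus A).$$

1. *It commutes with boundary maps. If $h$ is a proper map of pairs and both $f$ and $hf$ are pseudocycles, then $\Phi(hf)=h_*\Phi(f)$.*
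2. *For smooth pairs, the group is unchanged if all cycles and bordisms are required to be smooth.*
3. *Suppose every compact subset of $X$ lies in a compact locally polyhedral subset, and likewise for $A$. This holds for polyhedra and for smooth manifolds with corners. Then cycles and bordisms with precompact image give the ordinary groups $(\tau_{\le c-2}MB)_k(X,A)$.*

Since $\tau_{\le3}MSO=H\mathbb Z$, Kahn's group equals $H_k^{lf}(X\setminus A;\mathbb Z)$ for every smooth pair. It does not change if smooth dimension is replaced by covering dimension, or if codimension $2$ is replaced by $3$, $4$ or $5$. It does change at $c=6$, since $\Psi_4^{BSO,6}(\mathrm{pt})=\mathbb Z$. The isomorphism theorems of [K], [Z] and [CZ] are all contained in the classical case of Theorem A.

The homomorphism $\Phi$ exists for every target, so one can ask which hypothesis is really needed. Say that $y\in E_k^{lf}(U)$ is *carried in dimension $m$* if $y|_{U\setminus S}=0$ for some closed $S\subset U$ with $d(S)\le m$. Consider the following condition on $(X,d)$.

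> $(C_j)$ For every open $U\subset X$ and every abelian group $G$, every class in $H_j^{lf}(U;G)$ is carried in dimension $j$.

**Theorem B.** *For an ENR $X$ with a dimension function, the following are equivalent.*

1. *$(C_j)$ holds for all $j\ge0$.*
2. *$\Phi$ is bijective on $\Psi_k^{B,c}(U)$ for all open $U\subset X$ and all $B,c,k$.*
3. *$\Phi$ is injective on all these groups.*

In the oriented codimension-two theory there is a sharp threshold.

**Theorem C.** *Let $B=BSO$, $c=2$ and $d=\dim$. For an ENR $X$, the map $\Phi:\Psi_k(X)\to H_k^{lf}(X;\mathbb Z)$ is bijective if $k\le5$ or $\dim X\le5$, and surjective if $k=6$.*

*There is a compact $6$-dimensional ENR for which $H_6(X;\mathbb Z)=0$ but $\Psi_6(X)$ has an element of infinite order. There is also a compact ENR with a class in $H_{10}(X;\mathbb Z)$ that no pseudocycle represents.*

Finally, we determine how small a limit set can be made. For $x\in H_k^{lf}(X;\mathbb Z)$, let $\operatorname{cod}(x)$ be the supremum of those $c$ for which $x$ is represented by an oriented pseudocycle with $d(L(f))\le k-c$.

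**Corollary D.** *If $X$ is locally polyhedral, then*
$$\operatorname{cod}(x)\in\{5,9,13,\dots\}\cup\{\infty\}.$$
*The value is the same for all $d$ that make $X$ locally polyhedral. Every listed value occurs in a closed orientable smooth manifold.*

The method is to delete small closed sets from the target until the obstructions vanish, in the spirit of Grothendieck's coniveau filtration. The definition of $\Phi$ extends that of [S] and [IP]. The collar construction in Proposition 6 is due to McDuff (see [Z] and [CZ, §1.1]). The spaces in Theorem C use Borsuk's "singularity of Peano" [Bo]. The homotopy theory behind Corollary D is classical; see the account of work of Novikov and Buchstaber in [Ro].

## 2. Preliminaries

### 2.1 Limit sets

For open $U\subset X$, write $f_U:f^{-1}(U)\to U$ for the restriction of $f$. The following facts are immediate from the definition (compare [K, §2]).

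- $L(f)$ is closed and $L(f_U)=L(f)\cap U$. The map $f_U$ is proper exactly when this set is empty.
- If the domain is a union of two closed sets, $L(f)$ is the union of the limit sets of the two restrictions.
- The cylinder $f\circ\mathrm{pr}:V\times I\to X$ has limit set $L(f)$.
- If $h$ is proper, then $L(hf)=h(L(f))$.

Thus cylinders and gluing preserve thinness. Bordism is therefore an equivalence relation, and the classes form an abelian group. We often drop $B$ and $c$ from the notation.

**Lemma 1.** *For every pair, the following sequence is exact:*
$$\cdots\to\Psi_k(A)\xrightarrow{i}\Psi_k(X)\xrightarrow{j}\Psi_k(X,A)\xrightarrow{\partial}\Psi_{k-1}(A)\to\cdots.$$

*Proof.* A relative pseudocycle is the same thing as a pseudocycle in $A$ together with a null-bordism in $X$. This gives exactness at $\Psi_*(A)$.

If $V$ is a pseudocycle in $A$, then $V\times I$, with side $V\times1$, shows that $ji[V]=0$. Conversely, if an absolute pseudocycle bounds in $(X,A)$, it is bordant in $X$, up to sign, to the side of the null-bordism. That side is a pseudocycle in $A$.

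Clearly $\partial j=0$. If $\partial V$ bounds $V'$ in $A$, then $V''=V\cup_{\partial V}(-V')$ is an absolute pseudocycle. The cylinder $V''\times I$, with side $V'\times1$, is a relative bordism from $V''$ to $V$. ∎

### 2.2 Locally finite homology

Let $E_k^{lf}(X)$ be the reduced Steenrod $E$-homology of the one-point compactification $X^+$. If $X^+=\varprojlim N_i$ for a tower of pointed finite polyhedra, then
$$E_k^{lf}(X)=\pi_k\operatorname{holim}_i(E\wedge N_i).$$
We use the following standard properties ([EH, Ch. 8], [KKS]).

**(S1)** Proper maps induce push-forwards, which are invariant under proper homotopy. Open inclusions induce restrictions. Both come from maps of one-point compactifications, so $(h_*y)|_U=h_*(y|_{h^{-1}U})$.

**(S2)** For closed $Z\subset X$ there is a natural exact sequence
$$\cdots\to E_k^{lf}(Z)\to E_k^{lf}(X)\to E_k^{lf}(X\setminus Z)\xrightarrow{\partial}E_{k-1}^{lf}(Z)\to\cdots.$$

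**(S3)** A cofibre sequence of spectra gives a natural long exact sequence.

**(S4)** The theory is ordinary $E$-homology on compact ENRs. It takes countable disjoint unions to products.

A proper map $h:(X,A)\to(Y,C)$ acts on $E_*^{lf}(X\setminus A)$ by restricting to $h^{-1}(Y\setminus C)$ and pushing forward.

Every ENR $U$ is a *proper retract* of a polyhedron. To see this, embed $U$ as a closed subset of $\mathbb R^n$. Choose a closed polyhedral neighbourhood $N$ on which a retraction $\rho:N\to U$ moves points by less than $1$. Then $\rho$ is proper. Recall also that open subsets of ENRs are ENRs.

**Lemma 2.**

(a) *If $\pi_qE=0$ for $q>r$ and $\dim Z\le m$, then $E_k^{lf}(Z)=0$ for $k>m+r$.*

(b) *If $N$ is a polyhedron with $j$-skeleton $N^j$, and $\pi_qE=0$ for $q<k-j$, then $E_k^{lf}(N\setminus N^j)=0$.*

(c) *If $U$ is an ENR and $\pi_qE=0$ for $q\le k$, then $E_k^{lf}(U)=0$.*

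*Proof.* (a) We may assume $Z\ne\emptyset$, so that $\dim Z^+\le m$. By Freudenthal's theorem [En], $Z^+$ is the limit of a tower of finite polyhedra $N_i$ of dimension at most $m$. The groups $\widetilde E_k(N_i)$ and $\widetilde E_{k+1}(N_i)$ vanish. Apply the $\varprojlim^1$ sequence.

(b) For $i>j$, the group $E_k^{lf}(N^i\setminus N^{i-1})$ is a product of copies of $\pi_{k-i}E=0$. Apply (S2) finitely many times.

(c) Apply (b), with $j=-1$, to a polyhedron of which $U$ is a proper retract. ∎

### 2.3 Proper bordism

Let $\Omega_k^{lf}(X,A)$ be the $B$-bordism group in which all cycles and bordisms are proper. We need the locally finite form of the Pontryagin–Thom theorem.

**Lemma 3.** *There are homomorphisms $\theta:\Omega_k^{lf}(X,A)\to MB_k^{lf}(X\setminus A)$ that commute with proper maps, restriction to open sets, and boundary maps. They are bijective when $X$ is an ENR and $A=\emptyset$.*

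*Proof.* Let $V^k$ be a $B$-manifold without boundary, embedded in $S^{n+k}$ with a tubular neighbourhood. For each compact codimension-zero submanifold $K\subset V$, the Pontryagin–Thom collapse gives a map
$$S^{n+k}\to MB_n\wedge(K/\partial K).$$
These maps commute strictly with the collapses $K'/\partial K'\to K/\partial K$ for $K\subset K'$. Along an exhaustion of $V$ we have $V^+=\varprojlim K_i/\partial K_i$. We therefore obtain a class $[V]\in MB_k^{lf}(V)$.

By construction, $[V]$ restricts to $[V']$ on any open $V'\subset V$. The same construction for $(W,\partial W)\subset(D^{n+k+1},S^{n+k})$ gives $\partial[\operatorname{int}W]=[\partial W]$. Taking $W=V\times I$ shows that $[V]$ is independent of the choices.

For proper $f:(V,\partial V)\to(X,A)$, put $\theta[f]=f_*[\operatorname{int}V]$. The two preceding identities give bordism invariance and the stated compatibilities.

Both theories are invariant under proper homotopy, have exact sequences of pairs, and take countable disjoint unions to products. Both satisfy excision of open sets $O$ with $\overline O\subset\operatorname{int}A$. For proper bordism this is the usual argument [CF]: cut a cycle or bordism along a regular level of a smooth function separating the preimages of $\overline O$ and $X\setminus\operatorname{int}A$. The resulting maps are proper because they are restrictions to closed subsets.

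Hence, for a polyhedron $N$, each theory assigns to $(N^i,N^{i-1})$ the product of its values on the $i$-simplices $(\sigma,\partial\sigma)$. On each factor $\theta$ is the classical Pontryagin–Thom isomorphism. By the five lemma, $\theta$ is bijective for $N$. By naturality it is bijective for proper retracts of $N$. ∎

## 3. The class of a pseudocycle

Fix the cofibre sequence
$$F\longrightarrow MB\xrightarrow{\ t\ }P,\qquad F=\tau_{\ge c-1}MB,\quad P=\tau_{\le c-2}MB.$$
For closed $Z\subset X$, Lemma 2(a) and (S2) show that the restriction
$$P_k^{lf}(X)\to P_k^{lf}(X\setminus Z)\quad\text{is}\quad
\begin{cases}\text{bijective}&\text{if }\dim Z\le k-c,\\ \text{injective}&\text{if }\dim Z\le k-c+1.\end{cases}\tag{1}$$

Let $f$ be a $k$-pseudocycle in $(X,A)$, and put $U=X\setminus(A\cup L(f))$. Then $f_U$ is a proper map from a manifold without boundary. By (1), applied to $X\setminus A$, there is a unique class $\Phi(f)\in P_k^{lf}(X\setminus A)$ such that
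$$\Phi(f)|_U=t\,\theta[f_U].\tag{2}$$
The same formula then holds on every smaller open set.

**Lemma 4.** *For every pair, $\Phi$ is a well-defined homomorphism satisfying Theorem A(1).*

*Proof.* For additivity, restrict to the complement of $L(f_1)\cup L(f_2)$ and use (1).

If $g$ is a null-bordism of $f$, then over $X\setminus(A\cup L(g))$ it is a proper, absolute null-bordism. So $\Phi(f)$ vanishes there. Since $\dim L(g)\le k-c+1$, (1) gives $\Phi(f)=0$.

Let $h:(X,A)\to(Y,C)$ be proper. Since $L(hf)=h(L(f))$, property (S1) shows that $h_*\Phi(f)$ satisfies the equation (2) that characterizes $\Phi(hf)$.

For the boundary map, put $Z=L(f)$, which contains $L(f|_{\partial V})$. Over the pair $(X\setminus Z,A\setminus Z)$ the map $f$ is proper. By Lemma 3, the classes $\partial\Phi(f)$ and $\Phi(f|_{\partial V})$ agree on $A\setminus Z$. Since $\dim(A\cap Z)\le(k-1)-c+1$, they are equal by (1). ∎

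## 4. Proof of Theorem B

We repeatedly use the following observation. If $S$ is closed in $U$ and $S'$ is closed in $U\setminus S$, then $S\cup S'$ is closed in $U$, and $d(S\cup S')=\max(d(S),d(S'))$.

**Lemma 5.** *Let $X$ be an ENR satisfying $(C_j)$ for $0\le j\le m$, and let $U\subset X$ be open. If $\pi_qE=0$ for $q<k-m$, then every $y\in E_k^{lf}(U)$ is carried in dimension $m$.*

*Proof.* For $m<0$ the group is zero by Lemma 2(c). For $m\ge0$ we use induction. Put $s=k-m$ and consider
$$\tau_{\ge s+1}E\to E\to\Sigma^sH(\pi_sE).$$
By $(C_m)$, the image of $y$ in $H_m^{lf}(U;\pi_sE)$ vanishes off a closed set $S$ with $d(S)\le m$. Hence $y|_{U\setminus S}$ lifts to $(\tau_{\ge s+1}E)_k^{lf}(U\setminus S)$.

By induction, the lift vanishes off a closed set $S'\subset U\setminus S$ with $d(S')\le m-1$. So $y$ vanishes off $S\cup S'$. ∎

**Proposition 6.** *Let $X$ be an ENR, and let $s\ge c-1$ be such that $\pi_qF=0$ for $q<s$. Then $\Phi:\Psi_k(X)\to P_k^{lf}(X)$ is*

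- *surjective if $(C_j)$ holds for $0\le j\le k-s-1$;*
- *injective if $(C_j)$ holds for $0\le j\le k-s$.*

*Proof. Surjectivity.* Let $x\in P_k^{lf}(X)$. By Lemma 5, its image in $F_{k-1}^{lf}(X)$ under the connecting map vanishes off a closed set $Z$ with
$$d(Z)\le k-1-s\le k-c.$$
Thus $x|_{X\setminus Z}$ lifts to $MB_k^{lf}(X\setminus Z)$. By Lemma 3, the lift is represented by a proper map $f:V\to X\setminus Z$.

Regarded as a map into $X$, it has $L(f)\subset Z$, so it is a pseudocycle. The classes $\Phi(f)$ and $x$ agree off $Z$, and hence are equal by (1).

*Injectivity.* Let $f:V\to X$ be a pseudocycle with $\Phi(f)=0$, and put $U=X\setminus L(f)$. By (2), the class $\theta[f_U]$ comes from $F_k^{lf}(U)$. By Lemma 5, it vanishes off a closed set $S\subset U$ with $d(S)\le k-s$.

The set $Z=L(f)\cup S$ is closed in $X$, and $d(Z)\le k+1-c$. Put $V_1=f^{-1}(X\setminus Z)$. By Lemma 3, the map $f:V_1\to X\setminus Z$ bounds a proper map $g_1:W_1\to X\setminus Z$.

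It remains to restore the deleted part of $V$. The set
$$C=(V\times[0,1))\cup(V_1\times\{1\})$$
is open in $V\times I$. It is therefore a $B$-manifold, and its boundary is the disjoint union of $V\times\{0\}$ and $V_1\times\{1\}$. Glue $W_1$ to the second part. We obtain a $B$-manifold $W$ with boundary $V$, and a map
$$g=(f\circ\mathrm{pr})\cup g_1:W\to X.$$

The part of $W$ over $X\setminus Z$ is $(V_1\times I)\cup W_1$, and it maps properly to $X\setminus Z$. Hence $L(g)\subset Z$, and $g$ is a null-bordism of $f$. ∎

Taking $s=c-1$ proves (1)⇒(2) in Theorem B, since the conditions $(C_j)$ pass to open subsets. The implication (2)⇒(3) is trivial.

*Proof of (3)⇒(1).* Let $y\in H_j^{lf}(U;G)$. Put
$$q=j+2,\qquad k=q+j,\qquad c=q+1,\qquad Y=K(G,q).$$
Let a $B$-structure be a stable framing together with a map to $Y$. Then $MB\simeq\mathbb S\vee\Sigma^\infty Y$.

By the Freudenthal suspension theorem, the fibre of the canonical map $\Sigma^\infty Y\to\Sigma^qHG$ has no homotopy in degrees at most $2q-2=k$. By Lemma 2(c), the class $y\in(\Sigma^qHG)_k^{lf}(U)$ therefore lifts to
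$$\tilde y\in(\Sigma^\infty Y)_k^{lf}(U)\subset MB_k^{lf}(U).$$
Represent $\tilde y$ by a proper map $f:V\to U$.

The map $\Sigma^\infty Y\to\tau_{\le q-1}MB=P$ is null, so $\Phi(f)=0$. By (3), $f$ has a null-bordism whose limit set $S$ satisfies $d(S)\le k+1-c=j$. This null-bordism is proper over $U\setminus S$. Thus $\tilde y$, and hence $y$, vanishes there. ∎

## 5. Proof of Theorem A

**Lemma 7.** *A locally polyhedral space satisfies $(C_j)$ for all $j$.*

*Proof.* Open subsets and disjoint unions of tame open sets are tame. By Ostrand's theorem [En], every open cover of an $n$-dimensional metrizable space has an open refinement consisting of $n+1$ families of pairwise disjoint sets. So every open $U\subset X$ is a finite union of tame open sets. We use induction on their number, starting with the empty union.

Write $U=U'\cup T$, where $T$ is tame and $U'$ is a union of fewer tame sets. Let $y\in H_j^{lf}(U;G)$. By induction, $y$ vanishes on $U'\setminus S'$ for some closed $S'\subset U'$ with $d(S')\le j$. Choose open sets $O'$ and $O$ with
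$$U\setminus T\subset O',\qquad\overline{O'}\subset O,\qquad\overline O\subset U',$$
where closures are taken in $U$.

The set $S'\cap\overline O$ is closed in $U$ and has $d\le j$. After deleting it from all these sets, we may assume that $y|_O=0$.

Subdivide a tame triangulation of $T$ so that no simplex meets both $U\setminus O$ and $\overline{O'}$. Let $N$ be the union of the closed simplices that meet $U\setminus O$. It is closed in $T$ and lies in the closed subset $U\setminus O'$ of $U$, which is contained in $T$. So $N$ is closed in $U$.

Since $U\setminus N\subset O$, we have $y|_{U\setminus N}=0$. By (S2), the class $y|_{U\setminus N^j}$ comes from $H_j^{lf}(N\setminus N^j;G)$. This group is zero by Lemma 2(b). Finally, $d(N^j)\le j$. ∎

*The isomorphism and part (1).* Theorem B and Lemma 7 show that $\Phi$ is bijective for $X$ and for $A$. By Lemma 4, it maps the exact sequence of Lemma 1 to the exact sequence (S2). The five lemma gives the result for $(X,A)$. Part (1) is Lemma 4.

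*Part (2).* We use relative Whitney approximation, which is valid with corners [K, Appendix]. It says that a map that is smooth near a closed set can be deformed to a smooth map relative to that set, with tracks smaller than any prescribed positive continuous function $\varepsilon$ on the domain. Choose $\varepsilon$ tending to zero at infinity. Then the map, its approximation and the homotopy all have the same limit set.

Given a pseudocycle, first smooth $f|_{\partial V}$ as a map into $A$. Extend this small deformation over a thin collar, making the map constant in the collar direction near $\partial V$. Then smooth the rest. The result is a bordant smooth pseudocycle.

Given a continuous null-bordism of a smooth pseudocycle, first attach a cylinder along $V$, so that the map is smooth near $V$. Then treat the side and the interior in the same way, leaving a neighbourhood of $V$ fixed. The result is a smooth null-bordism.

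*Part (3).* The precompact group is $\varinjlim_K\Psi_k(K,K\cap A)$, taken over compact $K\subset X$. Lemmas 1 and 4 apply to all these pairs, and direct limits preserve exactness.

For $X$ alone, the compact locally polyhedral subsets are cofinal. So the precompact group of $X$ is $\varinjlim P_k(K)=P_k(X)$. The same holds for $A$. The five lemma now shows that both maps
$$\varinjlim_K\Psi_k(K,K\cap A)\xrightarrow{\ \Phi\ }\varinjlim_KP_k^{lf}(K\setminus A)\longleftarrow P_k(X,A)$$
are bijective, where the second compares ordinary with Steenrod homology.

For polyhedra, finite subcomplexes supply the required compact sets. For smooth manifolds with corners, use sublevel sets of a smooth proper function $X\to[0,\infty)$ at values that are regular on every stratum. ∎

**Remark.** Kahn defines $\psi(z)$ by representing $z$ by a singular circuit $b:Q\to X$ and deleting a singular set $\Sigma$. Off $A\cup b(\Sigma)$, the class $b_*[Q]$ is the push-forward of the fundamental class of the remaining manifold. By (2), $\Phi\psi$ is the canonical map $H_*(X,A)\to H_*^{lf}(X\setminus A)$. So $\psi$ is an isomorphism for a given pair exactly when this canonical map is.

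## 6. Proof of Theorem C

In this section $B=BSO$, $c=2$ and $d=\dim$.

**Lemma 8.** *Every ENR satisfies $(C_0)$ and $(C_1)$.*

*Proof.* Let $U$ be open, and take a proper retraction $\rho:N\to U$, with $U\subset N\subset\mathbb R^n$ as in §2.2. By Lemma 2(b) and (S2), every class in $H_j^{lf}(U;G)$ is a push-forward under $g=\rho|_{N^j}$. For $j=0$ the image of $g$ is closed and discrete, which proves $(C_0)$.

Let $j=1$. Divide each edge into finitely many pieces, so that the image of each piece has a convex hull that lies in $N$ and has diameter less than $1$. The image of a path is arcwise connected. So on each piece we may replace $g$ by a constant or injective path that has the same endpoints and lies in the old image. Call the resulting map $g'$.

The straight-line homotopy from $g$ to $g'$ stays in $N$ and moves points by less than $1$. Composing it with $\rho$ gives a proper homotopy in $U$. Hence every class vanishes off the closed set $g'(N^1)$. This set is a countable union of arcs and points, so its dimension is at most $1$. ∎

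*The positive statements.* Since $\pi_qMSO=0$ for $q=1,2,3$, we may take $s=4$ in Proposition 6. Lemma 8 then gives bijectivity for $k\le5$ and surjectivity for $k=6$.

Suppose $\dim X\le5$ and $k\ge6$. Then $H_k^{lf}(X;\mathbb Z)=0$ by Lemma 2(a). Also $\Psi_k(X)=0$, because every pseudocycle $V$ bounds $V\times[0,\infty)$, whose limit set has dimension at most $5\le k-1$.

*Failure of injectivity.* Let $J\subset S^2$ be a short geodesic arc, and let $\varphi:J\to I^6$ be a continuous surjection. Put
$$X=S^2\cup_\varphi I^6.$$
By the adjunction theorem for compact ANRs [Bo, Ch. V], $X$ is a compact ANR. It has dimension $6$ by the sum theorem, so it is an ENR.

The natural map $a:S^2\to X$ is onto. Hence the open set $X\setminus I^6=S^2\setminus J\cong\mathbb R^2$ is dense in $X$. The sequence (S2) for $I^6\subset X$ gives $H_6(X;\mathbb Z)=0$.

Consider the pseudocycle
$$f=a\circ\mathrm{pr}:S^2\times\mathbb{CP}^2\to X.$$
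Suppose that $n\ge1$ copies of $f$ bound $g:W^7\to X$ with $\dim L(g)\le5$. Then $L(g)$ is a closed subset different from $X$, so it misses an open disc $D\subset S^2\setminus J$.

Over $D$, the map $g$ is a proper null-bordism of $n$ copies of the projection $D\times\mathbb{CP}^2\to D$. Approximate it by a smooth proper map, relative to the boundary, and take a regular fibre. This fibre is a compact oriented $5$-manifold whose boundary is $n$ copies of $\mathbb{CP}^2$. That is impossible, because the boundary has nonzero signature. So $[f]$ has infinite order.

*Failure of surjectivity.* By Thom [Th], there is a finite complex $K$ with a class $z\in H_7(K;\mathbb Z)$ outside the image of $MSO_7(K)$. Let $p$ be a pole of the unreduced suspension $\Sigma K$. Attach $I^9$ to $S^2\times\Sigma K$ along a continuous surjection $J\times\{p\}\to I^9$. As before, the result $X$ is a compact ENR. Let $x\in H_{10}(X;\mathbb Z)$ be the image of $[S^2]\times\Sigma z$.

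Suppose $x=\Phi(f)$, so that $\dim L(f)\le8$. The closure of $(S^2\setminus J)\times\{p\}$ in $X$ contains $I^9$. Therefore $L(f)$ misses a neighbourhood of some point of $(S^2\setminus J)\times\{p\}$. In particular it misses an open set
$$O=D\times(0,\varepsilon)\times K\cong\mathbb R^3\times K.$$

By (2), $x|_O$ lifts to $MSO_{10}^{lf}(O)$. The suspension isomorphism $E_{10}^{lf}(\mathbb R^3\times K)\cong E_7(K)$ is natural in $E$ and takes $x|_O$ to $\pm z$. This contradicts the choice of $z$. ∎

The first degree in which surjectivity can fail thus lies between $7$ and $10$. We do not determine it here.

## 7. Proof of Corollary D

Put $P^r=\tau_{\le r}MSO$, and let $I_r\subset H_k^{lf}(X;\mathbb Z)$ be the image of $(P^r)_k^{lf}(X)$. By (2), the maps $\Phi$ for different $c$ are compatible with truncation. Theorem A therefore gives
$$\operatorname{cod}(x)\ge c\iff x\in I_{c-2}.$$
This condition does not involve $d$. In particular, $\operatorname{cod}(x)=r+1$ exactly when $x\in I_{r-1}\setminus I_r$, where $r\ge1$.

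We use the following classical facts [Ru].

- $MSO$ has finite type, and $\pi_rMSO$ is a finite $2$-group if $4\nmid r$.
- $MSO_{(2)}$ is a wedge of Eilenberg–Mac Lane spectra.
- The Brown–Peterson spectrum $BP$ at the prime $3$ is a retract of $MSO_{(3)}$, by maps that are bijective on $\pi_0$.
- $H^*(BP;\mathbb F_3)$ is generated over the Steenrod algebra by its class of degree zero, and $\pi_{4i}BP\ne0$ for all $i\ge0$.

*No other values occur.* Suppose $4\nmid r$. The obstruction to lifting from $P^{r-1}$ to $P^r$ lies in homology with coefficients in $\pi_rMSO$. So $2^eI_{r-1}\subset I_r$ for some $e$.

The map $P^r\to H\mathbb Z$ has a section after localization at $2$. Since $H\mathbb Z$ has finite skeleta and $P^r$ is truncated, we have
$$[H\mathbb Z,P^r_{(2)}]=[H\mathbb Z,P^r]\otimes\mathbb Z_{(2)}.$$
Thus some composite $H\mathbb Z\to P^r\to H\mathbb Z$ is multiplication by an odd integer $m$. It follows that $mI_{r-1}\subset I_r$. Since $m$ and $2^e$ are coprime, $I_{r-1}=I_r$.

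*Every value occurs.* Fundamental classes of closed oriented manifolds give the value $\infty$.

Let $r=4i\ge4$, and let $T$ be a finite $(r+1)$-skeleton of $P^{r-1}$. By Spanier–Whitehead duality there are a finite pointed complex $K$ and an integer $k>0$ with $\widetilde E_k(K)\cong[T,E]$, naturally in $E$. Let $x\in H_k(K;\mathbb Z)$ correspond to $T\to P^{r-1}\to H\mathbb Z$. Then $x\in I_{r-1}$.

Suppose $x\in I_r$. The corresponding map $T\to P^r$ extends to a map $P^{r-1}\to P^r$, because $P^r$ has no homotopy above degree $r$. This extension is bijective on $\pi_0$. So the composite
$$g:BP\to MSO_{(3)}\to P^{r-1}_{(3)}\to P^r_{(3)}\to\tau_{\le r}BP$$
is bijective on $\pi_0$ and zero on $\pi_r$.

Since $H^*(BP;\mathbb F_3)$ is generated in degree zero, $g^*$ is surjective. In each degree at most $r$, its source and target have the same finite dimension, so it is bijective there.

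The cofibre of $g$ therefore has no mod $3$ homology in degrees at most $r$. It is connective and of finite type over $\mathbb Z_{(3)}$, so it is $r$-connected by the Hurewicz theorem. Hence $g$ maps onto $\pi_rBP\ne0$, a contradiction.

Thus $x\in I_{r-1}\setminus I_r$. Let $X$ be the double of a compact smooth regular neighbourhood of $K$ in Euclidean space. It is a closed orientable smooth manifold that retracts onto $K$. The image of $x$ in $X$ therefore has $\operatorname{cod}=4i+1$. ∎
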